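\documentclass[10pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\title{The positive energy theorem for the semiclassical\\ Einstein--Dirac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newenvironment{proof*}{\smallskip\par\noindent\emph{Proof. }\ignorespaces}
{\hfill$\Box$\smallskip\par}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\dvol}{d\mathrm{vol}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fh}{\mathfrak{h}}
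\newcommand{\ep}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
We let a massive quantum Dirac field act as a source for a four dimensional
asymptotically flat metric with a maximal slice. Although this source violates
the pointwise energy conditions, we prove that the ADM energy is non-negative
to all orders in $\hbar$, provided that the metric remains uniformly smooth as
$\hbar\to0$. No symmetry or smallness is assumed, and the bound is uniform over
all Hadamard states that are bounded at spatial infinity. If the energy
vanishes to all orders, then the metric is flat and the field is in its vacuum
state to all orders. For weak fields we obtain an inequality at fixed $\hbar$,
which shows that negative energy requires the metric to vary on a scale that
tends to zero with $\hbar$. The main tool is a quantum energy inequality whose
lower bound is quadratic in the gravitational field.
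\end{abstract}

\section{Introduction}\label{sec_intro}

A locally covariant quantum field is defined on all globally hyperbolic
spacetimes at once, so it makes sense to let it act back on the metric. For the
Dirac field the necessary constructions can be found in
\cite{Sanders,Dappiaggi+,Zahn} and they lead to the semiclassical Einstein
equation
\begin{equation}\label{eqn_SEE}
G_{\mu\nu}=\kappa\langle T_{\mu\nu}\rangle_{\omega}+\Theta_{\mu\nu}.
\end{equation}
Here $\kappa=8\pi G_N\hbar$ and $\omega$ is a Hadamard state. The tensor
$\Theta$, which may be zero, accounts for classical matter and satisfies the
dominant energy condition. A basic requirement on a theory of gravity is that
isolated systems have positive energy, with empty flat space as the only ground
state. For $\kappa=0$ this is the theorem of Schoen and Yau \cite{Schoen+} and
Witten \cite{Witten}. Their proofs rest on pointwise energy conditions, which
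quantum fields violate \cite{Epstein+}. In this paper we show that the theorem
nevertheless survives to all orders in $\hbar$.

The question goes back at least to Horowitz \cite{Horowitz}, who found that the
linearised equation has additional modes which grow exponentially or carry
negative energy (see \cite{Galanda+} for a recent rigorous linear analysis).
One should therefore not expect positivity for all solutions. Simon and Parker
\cite{Simon,Parker+} proposed to retain only those that behave regularly as
$\hbar\to0$ (see also \cite{Juarez+}). In this spirit Flanagan and Wald
\cite{Flanagan+} derived a smeared averaged null energy condition at second
order around flat spacetime. Such conditions offer a route to positive energy
\cite{Penrose+}, but the self-consistent version that would be needed is a
conjecture \cite{Graham+}. The quantum energy inequalities for the Dirac field
\cite{Fewster+,Dawson+,Smith} do not settle the matter either. Their lower
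bounds are of first order in $\hbar$ and strictly negative even in flat
spacetime, so they diverge when integrated over a non-compact Cauchy surface.
We know of no earlier positive energy theorem for (\ref{eqn_SEE}).

Our main result is Theorem \ref{thm_main}. It states that on any bounded set of
asymptotically flat metrics with a maximal slice, and for every $q$, the ADM
energy of a solution satisfies
\[
E\ge-\kappa^q
\]
as soon as $\kappa$ is small enough. The gravitational field may be strong and
the state may be arbitrarily highly excited. It need not be quasi-free or
depend regularly on $\kappa$. The theorem follows from an inequality for weak
fields, which holds at fixed $\kappa$ (Theorem \ref{thm_weak}). If $k$ is the
deviation of the spatial metric from the Euclidean one, it takes the form
\[
E\ge c\|\partial k\|^2_{L^2}+c\kappa\,\cE(\omega)-C\kappa\|\partial k\|^2_{H^{s-1}},
\]
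where $\cE(\omega)\ge0$ is the energy of the particles in the state and the
$L^2$-norm carries a weight in time. The point is that the only negative term
is quadratic in $k$, like the energy of the gravitational field, and carries an
extra factor $\kappa$.

These results have some limitations. We assume a positive mass and the
existence of a maximal slice. We do not prove that $E\ge0$ holds exactly for
every solution in a bounded set, only that a violation is smaller than every
power of $\hbar$. Our inequalities are a priori estimates and we do not address
the existence of solutions.

The paper is arranged in the following way. Section \ref{sec_math} introduces
the spacetimes and the operator classes that we use. In section
\ref{sec_class} we treat the classical gravitational field, where we find a
test tensor $f$ such that $E$ dominates the integral of $f^{\mu\nu}G_{\mu\nu}$
with room to spare. Section \ref{sec_quant} is devoted to the quantum field.
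After constructing an adiabatic vacuum in subsection \ref{ssec_adiab} we prove
the quantum energy inequality for $f$ in subsection \ref{ssec_QEI}. Subsection
\ref{ssec_DEC} shows that the dominant energy condition emerges in the
classical limit. We combine these ingredients in section \ref{sec_PET} and then
draw our conclusions. The analysis of the vacuum polarisation is postponed to
appendix \ref{sec_proof}.

For the Dirac field, its Hadamard states and its stress-energy-momentum tensor
we follow the conventions of \cite{Sanders}. For asymptotically flat manifolds
we rely on \cite{Bartnik} and for pseudo-differential operators on
\cite{Hoermander}.

\section{Mathematical preliminaries}\label{sec_math}

\subsection{Asymptotically flat slabs}\label{ssec_slabs}

The energy density of a quantum field is not bounded below when it is averaged
over space only \cite{Ford+}. We must therefore know the solution for some
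time, and we choose our unit of length so that this time interval is
$I:=[-1,1]$. We fix a connected oriented three dimensional manifold $\Sigma$
with a spin structure, in which the complement of a compact set is identified
with the complement of a ball in $\R^3$.

\begin{definition}
A \emph{slab} is the manifold $N=I\times\Sigma$ with a smooth metric
$g=dt^2-h$, where $h(t)$ is a Riemannian metric on $\Sigma$. We write
$K:=\frac12\partial_th$ and, in the asymptotic chart,
$k_{ij}:=h_{ij}-\delta_{ij}$. The slab is \emph{maximal} if $\tr_hK=0$ at
$t=0$. Its \emph{ADM energy} is
\[
E:=\frac{1}{16\pi}\lim_{r\to\infty}\oint_{t=0,\,|x|=r}
(\partial_jk_{ij}-\partial_ik_{jj})\,dS^i .
\]
A set of slabs is \emph{bounded} if $h$, $h^{-1}$ and each of their derivatives
are uniformly bounded on compact sets, and if there are $\tau>\frac12$ and
$\sigma>0$ such that, uniformly over the set,
\[
|\partial^{\alpha}k|\le C_{\alpha}|x|^{-\tau-|\alpha|},\qquad
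|G_{00}|\le C|x|^{-3-\sigma}.
\]
\end{definition}
Unless indicated otherwise, $\partial$ includes time derivatives. With $R_h$
and $D$ the scalar curvature and the connection of $h(t)$, the equations of
Gauss, Codazzi and Raychaudhuri read
\begin{equation}\label{eqn_GCR}
\begin{split}
&2G_{00}=R_h+(\tr_hK)^2-|K|_h^2,\qquad G_{0i}=D^jK_{ij}-D_i\tr_hK,\\
&\partial_t\tr_hK=-|K|_h^2-\tfrac12(G_{00}+h^{ij}G_{ij}).
\end{split}
\end{equation}

\begin{lemma}\label{lem_compact}
Every sequence in a bounded set of slabs has a subsequence which converges to a
slab, locally in $C^{\infty}$ and in all the weighted norms above with $\tau$
replaced by any smaller number. The ADM energies converge to that of the limit.
\end{lemma}
\begin{proof*}
The first claim is the Arzel\`a--Ascoli Theorem. The surface integral at radius
$r$ differs from $16\pi E$ by the integral over $|x|>r$ of
$\partial_i\partial_jk_{ij}-\Delta k_{jj}=2G_{00}+O(|x|^{-2-2\tau})$. This
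tends to zero uniformly as $r\to\infty$, which proves the second claim.
\end{proof*}

For $\Sigma=\R^3$ we set $\chi(t):=\frac{35}{32}(1-t^2)^3$, which has unit
integral, and
\[
\|k\|_s^2:=\sum_{1\le|\alpha|\le s}\int_N|\partial^{\alpha}k|^2\,dt\,dx,\qquad
\|k\|_{\chi}^2:=\int_N\chi\,|\partial k|^2\,dt\,dx .
\]
Below, $s$ will be a large integer and $\epsilon_0$ a small positive number.
They and all constants $c,C>0$ depend only on the mass and on the
renormalisation prescription of the Dirac field, unless stated otherwise.

\begin{definition}
A \emph{weak field slab} is a maximal slab with $\Sigma=\R^3$ such that the
coordinates are harmonic for $h(0)$, all derivatives of $k$ are bounded,
$k(0)\in L^6$, the ADM energy exists and $\|k\|_s\le\epsilon_0$.
\end{definition}
By the Sobolev inequalities $k(t)$ is then bounded by $C\|k\|_s$ in
$L^6\cap L^{\infty}$. Note that $k$ itself is not square integrable when
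$E\neq0$. We measure the local strength of the field by the function
$\ep\ge0$ with
\[
\ep(x)^2:=\int_N\langle x-y\rangle^{-4}\sum_{1\le|\alpha|\le s}
|\partial^{\alpha}k(t,y)|^2\,dt\,dy ,
\]
where $\langle x\rangle:=(1+|x|^2)^{1/2}$. It satisfies
\begin{equation}\label{eqn_eps}
\ep(x)\le C\langle x-y\rangle^2\ep(y),\qquad
\|\ep\|_{L^2}+\|\ep\|_{L^{\infty}}\le C\|k\|_s,\qquad
|\partial^{\alpha}k|\le C\ep\quad(1\le|\alpha|\le s-3).
\end{equation}

Integrals over space will be regularised with
$\zeta_R(x):=\langle x/R\rangle^{-8}$. Here $\partial\zeta_R$ tends to zero
weakly in $L^3$ and $\|\partial^2\zeta_R\|_{L^2}=CR^{-1/2}$, and the same holds
for their absolute values. As $|k(t)|\le|k(0)|+C\ep$ and
$|k(0)|\ep+\ep^2\in L^{3/2}$ we find
\begin{equation}\label{eqn_boundary}
\lim_{R\to\infty}\int|\partial\zeta_R|\,|k|\,\ep\,dx=0,\qquad
\lim_{R\to\infty}\int|\partial^2\zeta_R|\,\ep\,dx=0,
\end{equation}
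uniformly in $t$. Averaging the surface integrals that define $E$ and using
$|k(t)-k(0)|\le C\ep$ then gives, again uniformly in $t$,
\begin{equation}\label{eqn_ADM}
\lim_{R\to\infty}\int\zeta_R\,(\partial_i\partial_jk_{ij}-\Delta k_{jj})\,dx
=16\pi E .
\end{equation}

\subsection{Weighted pseudo-differential operators}\label{ssec_PDO}

Let $\mu$ be a positive function on $\R^3$ with
$\mu(x)\le C\langle x-y\rangle^p\mu(y)$ for some $p$. We write $S(\mu,d)$ for
the class of matrix-valued symbols $a(t,x,\xi)$ with
\[
|\partial_{t,x}^{\alpha}\partial_{\xi}^{\beta}a|\le
C_{\alpha\beta}\,\mu(x)\langle\xi\rangle^{d-|\beta|},
\]
and $\Psi(\mu,d)$ for the class of their Weyl quantisations $\Op(a)$. (For
$\mu\equiv0$ both classes are $\{0\}$.) We will use the following standard
facts (\cite{Hoermander} sections 18.5 and 18.6, and \cite{Beals}).
\begin{enumerate}
\item $\Psi(\mu,d)\Psi(\mu',d')\subset\Psi(\mu\mu',d+d')$. The symbol of a
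product has the expansion
$a\#b=ab+\frac{1}{2i}(\partial_{\xi}a\,\partial_xb-\partial_xa\,\partial_{\xi}b)+\ldots$.
The remainder after $l$ terms is a finite sum of bilinear expressions in
$\partial_x^{\alpha}\partial_{\xi}^{\beta}a$ and
$\partial_x^{\beta}\partial_{\xi}^{\alpha}b$ with $|\alpha+\beta|=l$, each of
which lies in the product of the classes of its two arguments.
\item Operators in $\Psi(1,0)$ are bounded on $L^2$. If such an operator is
invertible, its inverse is in $\Psi(1,0)$.
\item Operators in $\Psi(\mu,-2)$ have Hilbert--Schmidt norm at most
$C\|\mu\|_{L^2}$. Operators in $\Psi(\mu,-4)$ have trace norm at most
$C\|\mu\|_{L^1}$.
\end{enumerate}
Each of the resulting estimates involves only finitely many of the constants
$C_{\alpha\beta}$ (and, in the second item, the norm of the inverse). We apply
them finitely many times, with bounded $p$, so altogether we need bounds on
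finitely many derivatives of $k$. This is what determines $s$. When we say that
an operator belongs to a class, we mean that the required $C_{\alpha\beta}$ are
bounded independently of the slab and of $R$.

\section{The classical gravitational field}\label{sec_class}

Near flat space the positivity of the energy can be read off from a quadratic
form, as in the work of Brill and Deser \cite{Brill+} (see also
\cite{Choquet+} and section 5 of \cite{Bartnik}). We need a version that is
averaged in time and that makes no assumption on the sign of the Einstein
tensor. In Gaussian coordinates the gauge conditions are lost for $t\neq0$, by
an amount that depends on $G$. We compensate for this by putting $G$ itself
into the test tensor. For a constant $a>0$ we define
\begin{equation}\label{eqn_f}
f:=\phi\,\partial_t\otimes\partial_t+u,\qquad \phi:=1-\tfrac14k_{jj},\qquad
u^{\mu\nu}:=-a(\det h)^{-1/2}(1-\Delta)G_{\mu\nu},
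\end{equation}
where the last equation holds componentwise. Note that $\partial\phi$ and $u$
belong to $S(\ep,0)$.

\begin{proposition}\label{prop_class}
There is a constant $a$ such that every weak field slab satisfies
\[
\lim_{R\to\infty}\int_N\chi\,\zeta_R\,f^{\mu\nu}G_{\mu\nu}\,\dvol_g\le
8\pi E-c\|k\|_{\chi}^2 .
\]
\end{proposition}
\begin{proof*}
We first fix $t$ and let $\|\cdot\|$ be the norm of $L^2(\R^3)$. We set
$V^i:=-\partial_j(\sqrt{\det h}\,h^{ij})$, which vanishes at $t=0$ and equals
$v_i:=\partial_jk_{ij}-\frac12\partial_ik_{jj}$ up to $O(|k||\partial k|)$.
Recall that
\[
\sqrt{\det h}\,R_h=\partial_lW^l+\sqrt{\det h}\,h^{ij}
(\Gamma^n_{il}\Gamma^l_{jn}-\Gamma^l_{ij}\Gamma^n_{ln}),\qquad
W^l=v_l-\tfrac12\partial_lk_{jj}+O(|k||\partial k|).
\]
Plancherel's Theorem gives
$\int\partial_lk_{ni}\partial_nk_{il}=\int\partial_jk_{ij}\partial_lk_{il}$, so
up to $O(\epsilon_0\|\partial k\|^2)$ the second term has the integral
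\[
-\tfrac14\|\partial_xk\|^2+\tfrac12\|v\|^2+\tfrac18\|\partial_xk_{jj}\|^2 .
\]
We multiply the identity by $\zeta_R\phi$ and integrate the first term by
parts. When the derivative falls on $\zeta_R$ we obtain $16\pi E$ in the limit,
by (\ref{eqn_boundary}) and (\ref{eqn_ADM}). When it falls on $\phi$ we obtain
$\frac14\int v_l\partial_lk_{jj}-\frac18\|\partial_xk_{jj}\|^2$, up to the same
error as before. The terms with $\frac18$ cancel, and
$\frac14|\int v_l\partial_lk_{jj}|\le\frac18\|\partial_xk\|^2+\frac38\|v\|^2$.
Together with the Gauss equation this yields
\begin{equation}\label{eqn_slice}
\lim_{R\to\infty}2\int\zeta_R\,\phi\,G_{00}\,\dvol_h\le
16\pi E-\tfrac{1}{10}\|\partial k\|^2+C\left(\|V\|^2+\|\tr_hK\|^2\right),
\end{equation}
where the limit is uniform in $t$.

Next we note that
$\partial_tV^i=\partial_j(\sqrt{\det h}\,(2K^{ij}-h^{ij}\tr_hK))$. The other
two equations in (\ref{eqn_GCR}) therefore give
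\[
\|\partial_t\tr_hK\|_{H^1}\le C(\|G\|_{H^1}+\epsilon_0\|\partial k\|),\qquad
\|\partial_tV\|\le C(\|G\|+\|\tr_hK\|_{H^1}+\epsilon_0\|\partial k\|).
\]
Both $V$ and $\tr_hK$ vanish at $t=0$, and $\chi$ decreases with $|t|$. Hence
\[
\int_I\chi\left(\|V\|^2+\|\tr_hK\|^2\right)dt\le
C\int_I\chi\,\|G\|_{H^1}^2\,dt+C\epsilon_0^2\|k\|_{\chi}^2 .
\]
We integrate (\ref{eqn_slice}) against $\chi$ and absorb the last term. Since
$\int u^{\mu\nu}G_{\mu\nu}\dvol_h=-a\|G\|_{H^1}^2$, the remaining term is
cancelled by the contribution of $u$ when $a$ is large.
\end{proof*}

\section{The quantum Dirac field}\label{sec_quant}

We now bound the integral of $f^{\mu\nu}\langle T_{\mu\nu}\rangle_{\omega}$
from below. No field equation is imposed on the metric until subsection
\ref{ssec_DEC}.

\subsection{Hadamard states and the stress-energy-momentum tensor}

We fix a mass $m>0$. On a weak field slab we use the frame consisting of
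$\partial_t$ and $e_a:=(h^{-1/2})^j_a\partial_j$, and we multiply spinors by
$(\det h)^{1/4}$. The Dirac equation then becomes $i\partial_t\psi=H(t)\psi$ on
$L^2(\R^3,\C^4)$, where
\[
H=\Op(\fh_0+\fh_1),\qquad \fh_0=\alpha^ae_a^j\xi_j+m\beta .
\]
Here $\alpha^a,\beta$ are the usual Hermitean Dirac matrices and the Hermitean
matrix $\fh_1(t,x)$, which comes from the spin connection, is linear in
$\partial k$. We write
\[
\fh_0=\nu\varsigma,\qquad \nu:=(h^{ij}\xi_i\xi_j+m^2)^{1/2},\qquad
\varsigma^2=1,
\]
and we introduce the derivation $\cD A:=\partial_tA+i[H,A]$. On a general slab
the Dirac equation takes a similar form on $L^2(\Sigma)$.

A state $\omega$ on the field algebra \cite{Sanders} has a \emph{density}
$\rho(t)$, which is the operator whose kernel is the expectation value of
$\psi^*(t,y)\psi(t,x)$. The anti-commutation relations and the Dirac equation
imply
\[
0\le\rho\le1,\qquad \cD\rho=0 .
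\]
The densities of any two Hadamard states differ by an operator with a smooth
kernel. On a slab of bounded geometry, such as ours, G\'erard and Stoskopf
\cite{Gerard+} have constructed a pure Hadamard state whose density $P(t)$ is a
classical, uniformly pseudo-differential projection, with the same principal
symbol as $\frac12(1-\varsigma)$. This determines $P$ up to uniformly smoothing
operators. We use it to state a boundary condition.

\begin{definition}
A Hadamard state is \emph{bounded at infinity} if the kernel of
$\rho(0)-P(0)$ and all its derivatives are bounded on $\Sigma\times\Sigma$.
\end{definition}
By local energy estimates the same then holds for all $t\in I$. The condition
is purely qualitative: none of our constants will depend on these bounds.

The classical stress-energy-momentum tensor is
\[
T_{\mu\nu}=\tfrac{i}{2}\left(\langle\psi^+,\gamma_{(\mu}\nabla_{\nu)}\psi\rangle
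-\langle\nabla_{(\mu}\psi^+,\gamma_{\nu)}\psi\rangle\right).
\]
For an operator $w$ with a $C^1$ kernel we define $T[w]$ by inserting the
kernel in this expression, after eliminating time derivatives with the Dirac
equation. For a tensor $b$ we then have
\[
\int_{\Sigma}b^{\mu\nu}T_{\mu\nu}[w]\,\dvol_h=\Tr(A_bw),
\]
where $A_b$ is a symmetric first order differential operator whose coefficients
are linear in $b$ and its first derivatives. If $b=Y\partial_t\otimes\partial_t$,
then $A_b$ equals $\Op(Y\fh_0)$ plus a matrix function of the form
$Y\cdot O(\partial k)$.

The renormalised tensor $\langle T\rangle_{\omega}$ is obtained by subtracting
the Hadamard parametrix from the two-point distribution and adding a polynomial
in the metric and its curvature. This can be done in a locally covariant way
such that the result is conserved \cite{Dappiaggi+,Zahn}. We choose the
coefficient of $m^4g_{\mu\nu}$ so that $\langle T\rangle$ vanishes in the
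Minkowski vacuum, as it must if flat space is to be a solution. The other
renormalisation constants are arbitrary but fixed. For any two Hadamard states
we have $\langle T\rangle_{\omega}-\langle T\rangle_{\omega'}=T[\rho-\rho']$.

\subsection{The adiabatic vacuum and its polarisation}\label{ssec_adiab}

Adiabatic states for the Dirac field were introduced by Hollands
\cite{Hollands} and they underlie the construction in \cite{Gerard+}. There one
expands for high momenta and ignores smoothing errors. We cannot afford any
error that survives in flat spacetime, so we expand in derivatives of the
metric, as in space-adiabatic perturbation theory \cite{Nenciu+,Panati+}. It is
here that we use $m>0$.

\begin{lemma}\label{lem_Pi}
On a weak field slab there are orthogonal projections $\Pi(t)$ such that
\[
J:=1-2\Pi\in\Op(\varsigma)+\Psi(\ep,-1),\qquad r:=\cD\Pi\in\Psi(\ep,-6).
\]
If $\omega$ is Hadamard and bounded at infinity, then $w:=\rho-\Pi$ is the sum
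of a uniformly pseudo-differential operator of order $-7$ and an operator whose
kernel is bounded with all its derivatives.
\end{lemma}
\begin{proof*}
We grade all expressions by the total number of derivatives of $k$ that they
contain, and solve
\[
\pi\#\pi=\pi,\qquad
\partial_t\pi+i\left((\fh_0+\fh_1)\#\pi-\pi\#(\fh_0+\fh_1)\right)=0
\]
by a formal series $\pi=\sum\pi_l$ with $\pi_0=\frac12(1-\varsigma)$. In degree
$l$ the first equation determines the part of $\pi_l$ that commutes with
$\varsigma$. The second determines the part that anti-commutes with
$\varsigma$, after a division by $2\nu\ge2m$. The two equations are compatible
and the solution is Hermitean \cite{Nenciu+,Panati+}. For $l\ge1$ the symbol
$\pi_l$ is a polynomial without constant term in the derivatives of $k$, whose
coefficients are classical symbols of order $-l$ that depend smoothly on $k$.
Thus $\pi_l\in S(\ep,-l)$.

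We set $\Pi_{\mathrm{loc}}:=\Op(\pi_0+\ldots+\pi_6)$ and
$J_{\mathrm{loc}}:=1-2\Pi_{\mathrm{loc}}$. Every remainder in the products
above contains a derivative of $k$, so
\[
Q:=J_{\mathrm{loc}}^2-1\in\Psi(\ep,-7),\qquad
\cD\Pi_{\mathrm{loc}}\in\Psi(\ep,-6).
\]
In particular $\|Q\|\le\frac12$ and we can define the self-adjoint unitary
operator $J:=J_{\mathrm{loc}}(1+Q)^{-1/2}$. Now $(1+Q)^{-1/2}-1$ is the product
of $Q$ with a holomorphic function of $Q$, which is in $\Psi(1,0)$ by Cauchy's
formula. Hence $\Pi-\Pi_{\mathrm{loc}}\in\Psi(\ep,-7)$ and the first claim
follows.

The difference $X:=\Pi-P$ has order $-1$. Suppose that it has order $-l$ with
$l\le6$. Because $\Pi$ and $P$ are projections, the part of its symbol that
commutes with $\varsigma$ has order $-l-1$. Because $i[H,X]=r-\partial_tX$, so
does the other part. Hence $X$ has order $-7$, which proves the second claim.
\end{proof*}

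The tensor
\[
\cR:=\langle T\rangle_{\omega}-T[w]
\]
does not depend on $\omega$. It describes the polarisation of the adiabatic
vacuum, and it is linear in the gravitational field to leading order. A linear
term could not be controlled by the quadratic term in Proposition
\ref{prop_class}. It turns out, however, that the linear part of the total
energy merely renormalises Newton's constant.

\begin{proposition}\label{prop_pol}
There is a real constant $c_0$ such that on every weak field slab
$|\cR|\le C\ep$ and
\[
\limsup_{R\to\infty}\ \sup_{t\in I}\left|\int\zeta_R\,\phi\,\cR_{00}\,\dvol_h
-c_0E\right|\le C\|k\|_s^2 .
\]
\end{proposition}
We give the proof in appendix \ref{sec_proof}.

\subsection{A quantum energy inequality with a quadratic bound}\label{ssec_QEI}

Let $\omega$ be a Hadamard state on a weak field slab which is bounded at
infinity. Its particles and anti-particles are counted by the operator
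\[
n:=(1-\Pi)\rho(1-\Pi)+\Pi(1-\rho)\Pi=\tfrac12(Jw+wJ).
\]
From $\rho^2\le\rho$ we obtain the inequality of \cite{Bach+},
\begin{equation}\label{eqn_Bach}
w^2\le\rho-\rho\Pi-\Pi\rho+\Pi=n .
\end{equation}
With $\Lambda:=(m^2-\Delta)^{1/2}$ we define the \emph{excitation energy}
\[
\cE(\omega):=\Tr\left(\Lambda^{1/2}n(0)\Lambda^{1/2}\right)\in[0,\infty].
\]
For $k=0$ this is the expectation value of the usual Hamiltonian, which
vanishes only in the vacuum.

We do not know in advance that $\cE(\omega)$ is finite, so we fix a large $R$
and write
\[
\zeta:=\zeta_R,\qquad z:=\zeta^{1/2},\qquad \ep_R:=\ep+R^{-2},\qquad
b_R^2:=\int\zeta\ep_R^2\,dx\le C\|k\|_s^2+CR^{-1}.
\]
Note that $|\partial^{\alpha}\zeta|\le C_{\alpha}R^{-|\alpha|}\zeta$. Since $z$
is integrable, Lemma \ref{lem_Pi} shows that $\Lambda zwz\Lambda$ and
$\Lambda znz\Lambda$ are of trace class. We may therefore define
\[
\cN(t):=\Tr\left(\Lambda^{1/2}zn(t)z\Lambda^{1/2}\right),\qquad
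\cN_*:=\sup_{t\in I}\cN(t)<\infty,
\]
and interpret $\Tr(Aw)$ as $\Tr(z^{-1}Awz)$ for $A\in\Psi(\zeta,2)$.
Conjugation with $z$ preserves our operator classes, so the usual cyclic
permutations are allowed. Because $\cD w=-r$ we have for $A\in\Psi(\zeta,1)$
\begin{equation}\label{eqn_Heis}
\partial_t\Tr(Aw)=\Tr((\cD A)w)-\Tr(Ar).
\end{equation}
We split operators into an even and an odd part,
$A_{\pm}:=\frac12(A\pm JAJ)$. The odd part creates and annihilates pairs. It
can be removed by integrating by parts in time, a device that is familiar from
adiabatic theory \cite{Avron+}.

\begin{lemma}\label{lem_traces}
The following estimates hold with constants that are independent of $\omega$
and $R$:
\begin{enumerate}
\item $|\Tr(A_+w)|\le C\cN$ for $A\in\Psi(\zeta,1)$,
\item $|\Tr(Aw)|\le Cb_R\,\cN^{1/2}$ for $A\in\Psi(\zeta\ep_R,-2)$,
\item $\left|\int_I\chi\Tr(Aw)\,dt\right|\le
C\left((\epsilon_0+R^{-2})\cN_*+b_R\,\cN_*^{1/2}+b_R^2\right)$ for
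$A\in\Psi(\zeta\ep_R,1)$.
\end{enumerate}
\end{lemma}
\begin{proof*}
We have $\Tr(A_+w)=\Tr(A_+Jn)$, where $n\ge0$ and
$\Lambda^{-1/2}z^{-1}A_+Jz^{-1}\Lambda^{-1/2}$ is bounded. This proves the first
item. For the second we note that $z^{-1}A$ has Hilbert--Schmidt norm at most
$Cb_R$, whereas by (\ref{eqn_Bach})
\[
\|wz\|_{\mathrm{HS}}^2=\Tr(zw^2z)\le\Tr(znz)\le m^{-1}\cN .
\]

For the third item consider any $A\in\Psi(\zeta\ep_R,d)$ with $d\le1$ that
vanishes at $t=\pm1$. By the first item
$|\Tr(A_+w)|\le C(\epsilon_0+R^{-2})\cN_*$. We set
\[
B:=-\tfrac{i}{2}\Op(\nu^{-1})JA_-\in\Psi(\zeta\ep_R,d-1).
\]
To leading order the symbol $a_-$ of $A_-$ anti-commutes with $\varsigma$, so
$i[H,B]$ has the leading symbol
$\frac12(a_--\varsigma a_-\varsigma)=a_-$. Consequently
\[
A_-=\cD B+A',\qquad A'\in\Psi(\zeta\ep_R,d-1).
\]
As $B$ vanishes at $t=\pm1$, equation (\ref{eqn_Heis}) gives
$\int_I\Tr((\cD B)w)dt=\int_I\Tr(Br)dt$. This is bounded by $Cb_R^2$, because
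$Br\in\Psi(\zeta\ep_R^2,-6)$. We have thus replaced $A$ by an operator $A'$ of
lower order, at the cost of one order of vanishing at $t=\pm1$. The operator
$\chi A$ of the third item vanishes there to third order. After three steps we
reach $\Psi(\zeta\ep_R,-2)$, where the second item applies.
\end{proof*}

Next we consider the main term, $A_0:=\Op(Y\fh_0)$ with $Y:=\zeta\phi$. One
would expect its odd part to have the size $\zeta/R$, which is not small in
$L^2$. The first claim below states that this contribution cancels, and this is
what allows us to remove the cut-off.

\begin{lemma}\label{lem_main}
For large $R$ we have $(A_0)_-\in\Psi(\zeta\ep_R,0)$ and
\[
\Tr((A_0)_+w)\ge c\,\cN_*-Cb_R^2\qquad\text{for all }t\in I.
\]
\end{lemma}
\begin{proof*}
We expand the products of $\varsigma$ and $Y\fh_0$. A term in which a derivative
falls on $k$, or in which two derivatives fall on $\zeta$, belongs to
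$S(\zeta\ep_R,0)$. Modulo this class $JA_0$ and $A_0J$ therefore have the
symbols
\[
Y\nu+\tfrac{1}{2i}\nu\,\partial_jY\,(\partial_{\xi_j}\varsigma)\varsigma
\qquad\text{and}\qquad
Y\nu-\tfrac{1}{2i}\nu\,\partial_jY\,\varsigma(\partial_{\xi_j}\varsigma).
\]
These are equal, because $\varsigma^2=1$. Hence
$(A_0)_-=\frac12J[J,A_0]\in\Psi(\zeta\ep_R,0)$. The same formula shows that
$(A_0)_+J-z\Lambda z$ belongs to $(\epsilon_0+R^{-1})\Psi(\zeta,1)$. As in the
first item of Lemma \ref{lem_traces} it follows that
$\cN':=\Tr((A_0)_+w)$ satisfies
\[
\tfrac12\cN\le\cN'\le2\cN .
\]

It remains to compare different times. Applying $\cD$ to $J^2=1$ we see that
$r$ is odd, so $\Tr((A_0)_+r)=0$. The operator $X:=\cD((A_0)_+)$ is in
$\Psi(\zeta,1)$, because the leading symbols of $H$ and $(A_0)_+$ commute.
Applying $\cD$ to $[J,(A_0)_+]=0$ gives $[J,X]=2[r,(A_0)_+]$, so that
$X_-\in\Psi(\zeta\ep,-5)$. From (\ref{eqn_Heis}) and the first two items of
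Lemma \ref{lem_traces} we then find
\[
|\partial_t\cN'|\le C(\cN+b_R\,\cN^{1/2})\le C(\cN'+b_R^2).
\]
Gronwall's Lemma gives $\cN_*\le C(\cN'(t)+b_R^2)$ for every $t$.
\end{proof*}

\begin{theorem}\label{thm_QEI}
For every Hadamard state $\omega$ on a weak field slab which is bounded at
infinity,
\[
\liminf_{R\to\infty}\int_N\chi\,\zeta_R\,f^{\mu\nu}
\langle T_{\mu\nu}\rangle_{\omega}\,\dvol_g\ge
c_0E+c\,\cE(\omega)-C\|k\|_s^2 .
\]
\end{theorem}
\begin{proof*}
We write $\langle T\rangle_{\omega}=\cR+T[w]$. As $|u|\le C\ep$, Proposition
\ref{prop_pol} shows that the contribution of $\cR$ is at least
$c_0E-C\|k\|_s^2$ in the limit. The contribution of $T[w]$ is
$\int_I\chi\Tr(A_{\zeta f}w)dt$, and by Lemma \ref{lem_main}
\[
A_{\zeta f}-(A_0)_+\in\Psi(\zeta\ep_R,1).
\]
Lemmas \ref{lem_main} and \ref{lem_traces} now give the lower bound
\[
c\,\cN_*-C\left((\epsilon_0+R^{-2})\cN_*+b_R\,\cN_*^{1/2}+b_R^2\right)
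\ge\tfrac{c}{2}\,\cN_*-C'b_R^2 ,
\]
provided that $\epsilon_0$ is small and $R$ is large. Finally,
$\limsup b_R^2\le C\|k\|_s^2$, and $\liminf\cN(0)\ge\cE(\omega)$ by Fatou's
Lemma.
\end{proof*}

\subsection{The dominant energy condition in the classical limit}\label{ssec_DEC}

For strong fields a much cruder estimate will suffice. It is in the spirit of
\cite{Fewster+}, but we need the flux as well as the energy density, and we
need a bound that is uniform in the metric.

\begin{definition}
A \emph{solution with coupling} $\kappa>0$ is a slab with a Hadamard state
$\omega$, bounded at infinity, such that
$\Theta:=G-\kappa\langle T\rangle_{\omega}$ satisfies the dominant energy
condition. This means that $\Theta(X,X')\ge0$ for all future pointing time-like
vectors $X,X'$.
\end{definition}

\begin{proposition}\label{prop_DEC}
Let $(g_j,\omega_j)$ be solutions with couplings $\kappa_j\to0$. Suppose that
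the $g_j$ lie in a bounded set and converge to $g_0$ as in Lemma
\ref{lem_compact}. Then the Einstein tensor of $g_0$ satisfies the dominant
energy condition.
\end{proposition}
\begin{proof*}
Let $X,X'$ be future pointing time-like vector fields for $g_0$ that equal
$\partial_t$ outside a compact set. They are time-like for $g_j$ when $j$ is
large. In this proof $f$ denotes their symmetrised product,
$\chi\in C_0^{\infty}(-1,1)$ is any non-negative function with unit integral,
and $\zeta=z^2$ is any smooth positive function on $\Sigma$ that equals
$|x|^{-8}$ outside a compact set. Constants may depend on these choices, but
not on $j$. It suffices to prove that
\begin{equation}\label{eqn_crude}
\int_N\chi\,\zeta\,f^{\mu\nu}\langle T_{\mu\nu}\rangle_{\omega_j}\,\dvol_{g_j}\ge-C .
\end{equation}
Indeed, multiplying by $\kappa_j$ and taking the limit gives
$\int\chi\zeta\,G[g_0](X,X')\,\dvol_{g_0}\ge0$, and we can concentrate
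$\chi\zeta$ near any point.

We repeat the previous arguments, now allowing bounded errors. We use properly
supported, uniformly pseudo-differential operators on $\Sigma$ \cite{Shubin}.
We let $\Psi(\zeta,d)$ consist of the operators $zAz$ with $A$ of order $d$,
and take $\Lambda:=(1+\nabla^*\nabla)^{1/2}$ for a fixed reference metric. For
$\Pi$ we take the operator $\Pi_{\mathrm{loc}}$, obtained from the same
recursion in local charts. All symbol estimates are uniform in $j$, and $\cR$
is uniformly bounded by the first step of appendix \ref{sec_proof}.

Now $\Pi$ is a projection only up to order $-7$. The operator
$n:=(1-\Pi)\rho(1-\Pi)+\Pi(1-\rho)\Pi$ is still positive and bounded, and it
differs from $\frac12(Jw+wJ)$ by $\Pi^2-\Pi$. Because $w$ is bounded as well,
we have $|\Tr(Aw)|\le C$ for $A\in\Psi(\zeta,-4)$. The algebraic identities of
subsection \ref{ssec_QEI} thus remain valid up to bounded errors. Moreover,
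$1\le\theta\Lambda+C_{\theta}\Lambda^{-4}$ for every $\theta>0$, so that
\begin{equation}\label{eqn_lower}
\Tr(znz)\le\theta\cN+C_{\theta},\qquad
|\Tr(A_+w)|\le\theta\cN+C_{\theta}\quad\text{for }A\in\Psi(\zeta,0).
\end{equation}

Let $A:=A_{\zeta f}$ and let $p_{\pm}$ be the two null covectors with spatial
part $\xi$. On the two eigenspaces of the principal symbol of $H$, the
principal symbol of $A_+J$ is the scalar
$\zeta\,p_{\pm}(X)p_{\pm}(X')/|\xi|_h$, which is at least $c\zeta|\xi|_h$. By
G\aa rding's inequality and (\ref{eqn_lower}), $\cN':=\Tr(A_+w)$ satisfies
$c\,\cN-C\le\cN'\le C(\cN+1)$. As in the proof of Lemma \ref{lem_main} we find
$|\partial_t\cN'|\le C(\cN+1)$, and therefore $\cN'(t)\ge c\,\cN_*-C$ for all
$t$.

To $\chi A_-$ we apply the reduction of Lemma \ref{lem_traces} until we reach
order $-4$. The terms $\Tr(Br)$ are bounded, and the even parts that appear
have order at most $0$. Hence (\ref{eqn_lower}) gives
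$|\int\chi\Tr(A_-w)dt|\le\theta\cN_*+C_{\theta}$. Choosing $\theta$ small we
obtain (\ref{eqn_crude}).
\end{proof*}

\section{The positive energy theorem}\label{sec_PET}

We begin with weak fields, where the coupling can be kept fixed.

\begin{theorem}\label{thm_weak}
There are $s\in\mathbb{N}$ and $\epsilon_0,\kappa_0,c,C>0$, depending only on
$m$ and on the renormalisation constants, such that every solution with
coupling $\kappa\le\kappa_0$ on a weak field slab satisfies
\[
E\ge c\|k\|_{\chi}^2+c\kappa\,\cE(\omega)-C\kappa\|k\|_s^2 .
\]
\end{theorem}
\begin{proof*}
The dominant energy condition implies $|\Theta_{\mu\nu}|\le C\Theta_{00}$. The
tensor $f$ of equation (\ref{eqn_f}) differs from
$\partial_t\otimes\partial_t$ by $O(\epsilon_0)$, so
$f^{\mu\nu}\Theta_{\mu\nu}\ge0$. Proposition \ref{prop_class} and Theorem
\ref{thm_QEI} then give
\[
(8\pi-\kappa c_0)E\ge c\|k\|_{\chi}^2+c\kappa\,\cE(\omega)-C\kappa\|k\|_s^2,
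\]
and we choose $\kappa_0$ such that $\kappa_0|c_0|\le4\pi$.
\end{proof*}

In particular, finite ADM energy implies finite excitation energy. The
inequality also yields an exact positive energy theorem for all metrics that do
not vary too rapidly.

\begin{corollary}\label{cor_exact}
In the situation of Theorem \ref{thm_weak}, suppose that
$2C\kappa\|k\|_s^2\le c\|k\|_{\chi}^2$. Then $E\ge0$, and $E=0$ only if the
slab is flat, $\omega$ is the Minkowski vacuum and $\Theta=0$.
\end{corollary}
\begin{proof*}
We have $E\ge\frac{c}{2}\|k\|_{\chi}^2+c\kappa\,\cE(\omega)$. If $E=0$, then
$k=0$ and $n=0$. The latter means that all annihilation operators of the
Minkowski vacuum annihilate the state, so it is that vacuum. It follows that
$\Theta=0$.
\end{proof*}

We now remove the smallness assumption.

\begin{theorem}\label{thm_main}
Let $\mathcal{G}$ be a bounded set of maximal slabs and let $q\in\mathbb{N}$.
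There is an $\eta>0$ such that every solution with $g\in\mathcal{G}$ and with
coupling $\kappa\le\eta$ satisfies
\[
E\ge-\kappa^q .
\]
More precisely, if $E\le\eta$, then $\Sigma$ is diffeomorphic to $\R^3$, the
slab is a weak field slab in suitable coordinates, and with $c$ as in Theorem
\ref{thm_weak}
\begin{equation}\label{eqn_rigid}
E\ge\tfrac{c}{2}\|k\|_{\chi}^2+c\kappa\,\cE(\omega)-\kappa^q .
\end{equation}
\end{theorem}
\begin{proof*}
It suffices to prove the second statement. If it fails for every $\eta$, there
are solutions $(g_j,\omega_j)$ with $\kappa_j\to0$ and $\limsup E_j\le0$ that
all violate its conclusion. By Lemma \ref{lem_compact} we may assume that $g_j$
converges to a maximal slab $g_0=dt^2-h_0$ with ADM energy $E_0\le0$. By
Proposition \ref{prop_DEC} its Einstein tensor $G$ satisfies the dominant
energy condition.

We first show that $g_0$ is flat. At $t=0$ we have
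$R_{h_0}=2G_{00}+|K|^2\ge0$. The classical positive energy theorem states that
an asymptotically flat three dimensional manifold with non-negative, integrable
scalar curvature has non-negative energy, and zero energy only if it is
Euclidean space (\cite{Schoen+,Witten}, and \cite{Bartnik} for decay rates
$\tau>\frac12$). Hence $(\Sigma,h_0(0))$ is Euclidean, and $K$ and $G_{00}$
vanish at $t=0$. The Bianchi identity and the dominant energy condition give
\[
\left|\partial_t\int G_{00}\,\dvol_{h_0}\right|
=\left|\int K^{ij}G_{ij}\,\dvol_{h_0}\right|\le C\int G_{00}\,\dvol_{h_0},
\]
so $G=0$ on $N$. By uniqueness for the vacuum Cauchy problem \cite{Hawking+},
$g_0$ is a slab of Minkowski spacetime and $h_0$ does not depend on $t$.

We may assume that the $g_j$ converge in the weighted norms with some
$\tau\in(\frac12,1)$. For such $\tau$ the Euclidean Laplacian is an isomorphism
from functions of growth $|x|^{1-\tau}$, modulo constants, to functions of decay
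$|x|^{-1-\tau}$, in the corresponding weighted H\"older spaces. For large $j$
we can therefore correct Euclidean coordinates for $h_0$ to harmonic
coordinates for $h_j(0)$, by corrections that tend to zero in these spaces.
This does not change the ADM energy (\cite{Bartnik} sections 3 and 4). In the
new coordinates $\|k_j\|_l\to0$ for every $l$. In particular $g_j$ is a weak
field slab for large $j$ and Theorem \ref{thm_weak} applies.

To estimate its last term we set $U:=\partial k_j$ and let
$0<\lambda<\frac12$. We have $\chi\ge c\lambda^3$ for $|t|\le1-\lambda$. On the
two intervals of length $2\lambda$ at the ends of $I$ we compare $U$ with its
Taylor polynomial in $t$ of degree $l-1$. As all norms on these polynomials are
equivalent, we find
\[
\|U\|_{L^2(N)}\le C_l\left(\lambda^{-3/2}\|k_j\|_{\chi}
+\lambda^l\|\partial_t^lU\|_{L^2(N)}\right).
\]
We optimise over $\lambda$ and interpolate between $L^2$ and a Sobolev space of
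high order. Because every norm $\|k_j\|_l$ is eventually bounded, this gives
$\|k_j\|_s\le C_{\theta}\|k_j\|_{\chi}^{1-\theta}$ for every $\theta\in(0,1)$
and large $j$. With $\theta=(q+1)^{-1}$, Young's inequality yields
\[
C\kappa_j\|k_j\|_s^2\le\tfrac{c}{2}\|k_j\|_{\chi}^2+C_q\kappa_j^{q+1}.
\]
Hence (\ref{eqn_rigid}) holds for large $j$, which is a contradiction.
\end{proof*}

The following consequence is immediate. It applies in particular to families
that depend smoothly on $\hbar$, in the sense of \cite{Parker+,Juarez+}, and
that obey our asymptotic conditions uniformly.

\begin{corollary}
Let $(g_{\kappa},\omega_{\kappa})$ be solutions whose metrics lie in a bounded
set of maximal slabs, and suppose that their ADM energy has an asymptotic
expansion in powers of $\kappa$ as $\kappa\to0$. Then the first non-zero
coefficient is positive. If all coefficients vanish, then $\Sigma\simeq\R^3$
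and both $\|k\|_{\chi}$ and $\cE(\omega_{\kappa})$ are $O(\kappa^q)$ for every
$q$.
\end{corollary}

\begin{remark}
The equation need not hold exactly. Suppose that (\ref{eqn_SEE}) holds up to an
error $\mathfrak{e}\in L^1(N)$. We used the equation only after integrating it
against a bounded test tensor, so Theorem \ref{thm_weak} remains valid with an
additional term $-C\|\mathfrak{e}\|_{L^1}$. The same goes for Theorem
\ref{thm_main} when $\|\mathfrak{e}\|_{L^1}\le\eta$. This covers approximate
solutions that are obtained by truncating a perturbation series.
\end{remark}

\section{Conclusions}

We have shown that the positivity of energy in general relativity is stable
under the back-reaction of a massive quantum Dirac field, to all orders in
$\hbar$, and that the Minkowski vacuum remains the only ground state to the
same accuracy. The mechanism has two parts. Away from flat space the classical
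theorem leaves a positive margin, and the negative energy of the quantum field
disappears with $\hbar$. Near flat space that margin shrinks quadratically in
the gravitational field, but by Theorem \ref{thm_QEI} so does the amount of
negative energy that any state can supply.

Several questions remain. Our value of $s$ is far from optimal. Dimensional
analysis suggests that Theorem \ref{thm_weak} holds with $s=2$, up to a
logarithm, which would place the threshold in Corollary \ref{cor_exact} at the
Planck length. For a massless field the derivative expansion of Lemma
\ref{lem_Pi} is singular at low momenta and a different reference state would
be needed. Finally, it would be desirable to dispense with the maximal slice
and to include the ADM momentum, presumably by using Witten's spinor as the
test field.

\appendix
\section{Proof of Proposition \ref{prop_pol}}\label{sec_proof}

The construction in Lemma \ref{lem_Pi} makes sense whenever $k$ is small in the
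supremum norm of its derivatives up to some finite order $l$, without any
decay. It commutes with translations, with rotations and with the reflection
$x\mapsto-x$, which acts on spinors by $\beta$. The same is true for the
renormalisation prescription. Hence there is a functional $F$ such that
\[
\cR(t,x)=F\left(k(t+\cdot\,,x+\cdot)\right).
\]
For a constant $k$ the projection $\Pi$ is the density of the Minkowski vacuum,
so $F(k)=0$.

\medskip\noindent\emph{Step 1: $F$ is smooth and almost local.}
We write
$|v|_p:=\sup_y\langle y\rangle^{-p}\sum_{|\alpha|\le l}|\partial^{\alpha}v(0,y)|$
and claim that, for $l$ large enough,
\begin{equation}\label{eqn_DF}
|DF(k)[v]|\le C|v|_6,\qquad |D^2F(k)[v,v']|\le C|v|_6|v'|_6 .
\end{equation}
To see this we split $F=F_1+F_2$, where
\[
F_1:=\langle T\rangle_{\omega}(0)-T[\rho-\Pi_{\mathrm{loc}}](0),\qquad
F_2:=T[\Pi-\Pi_{\mathrm{loc}}](0).
\]

Up to a curvature polynomial, $F_1$ is the coincidence limit of the difference
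of two kernels on $\Sigma\times\Sigma$. They are the point-split
stress-energy-momentum tensors of $\Pi_{\mathrm{loc}}$ and of the truncated
Hadamard parametrix at equal times. Near the diagonal both are kernels of
classical pseudo-differential operators of order $1$. The homogeneous terms of
their symbols down to degree $-3$, and the integrable remainders, depend
smoothly on $k$ in the $C^l$ topology near the origin. For $\Pi_{\mathrm{loc}}$
this is clear from the recursion. For the parametrix it holds because the
geodesic distance and the Hadamard coefficients are determined by ordinary
differential equations. For each $k$ the difference of the two kernels is
continuous, since $P-\Pi_{\mathrm{loc}}$ has order $-7$ and $P$ is Hadamard. The
homogeneous terms therefore cancel identically, and the coincidence limit is
the integral over $\xi$ of the difference of the remainders. Thus $F_1$ is
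smooth in the $C^l$ topology. As it depends only on the germ of $k$ at the
origin, it is a smooth function of the $l$-jet. This argument is local and does
not require $k$ to be small.

The term $F_2$ is the integral over $\xi$ of a symbol of order $-6$ at $x=0$.
Differentiating $H$, $J_{\mathrm{loc}}$ or $Q$ in a direction $v$ multiplies the
weight of its class by $|v|_6\langle y\rangle^6$, without changing the order.
By Cauchy's formula and the resolvent identity the same is true for
$\Pi-\Pi_{\mathrm{loc}}$. At the origin this weight is $|v|_6$, which proves
(\ref{eqn_DF}). The same formulae define $DF(k)[v]$ for every $v$ with
$|v|_6<\infty$.

We now fix $(t,x)$ and write $k_0:=k(t,x)$ and
$v:=k(t+\cdot\,,x+\cdot)-k_0$. By (\ref{eqn_eps}) we have $|v|_3\le C\ep(x)$.
Taylor's formula around the constant $k_0$ gives $|\cR|\le C\ep$ and
\begin{equation}\label{eqn_Taylor}
\cR_{00}(t,x)=DF_{00}(k_0)[v]+O(\ep(x)^2).
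\end{equation}

\medskip\noindent\emph{Step 2: two kinds of perturbation do not contribute.}
By reflection invariance $DF_{00}(k_0)$ vanishes on perturbations that are odd
in the spatial variable $y$. We claim that it also vanishes on perturbations
$v(t')$ that do not depend on $y$. Only the jet at $t'=0$ matters, so we may
assume that $v=0$ for $t'\le-\frac12$.

Consider the metric given by $k_0+\lambda v$, and the Hadamard state that equals
the vacuum for $t'\le-\frac12$. All operators are now Fourier multipliers. We
have $r=O(\lambda\langle\xi\rangle^{-6})$ and $w=0$ initially, so
$w=O(\lambda\langle\xi\rangle^{-6})$ by Duhamel's formula. Hence
$\langle T\rangle=\cR+T[w]=O(\lambda)$. The conservation law
\[
\partial_t\left(\sqrt{\det h}\,\langle T_{00}\rangle\right)
=-\sqrt{\det h}\,K^{ij}\langle T_{ij}\rangle
\]
then shows that $\langle T_{00}\rangle=O(\lambda^2)$. On the other hand, up to
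a bounded factor $T_{00}[w]$ is the integral over $\xi$ of the trace of
$(\nu J+O(\lambda))w$. Since $\rho$ is a projection, equality holds in
(\ref{eqn_Bach}), so $\tr(Jw)=\tr(n)=\tr(w^2)$. Thus $T_{00}[w]=O(\lambda^2)$
as well. It follows that $\cR_{00}=O(\lambda^2)$, as claimed.

\medskip\noindent\emph{Step 3: the linear term is a divergence.}
We expand $v(t',y)$ around $y=0$. By the previous step the terms of order zero
and one do not contribute to (\ref{eqn_Taylor}). The integral remainder gives
\[
\cR_{00}(t,x)=L^{ij}(k(t,x))\left[\partial_i\partial_jk(t+\cdot\,,x+\cdot)\right]
+O(\ep^2),
\]
where
\[
L^{ij}(k_0)[v]:=\int_0^1(1-\theta)\,DF_{00}(k_0)\left[y^iy^jv(t',\theta y)\right]d\theta .
\]
By (\ref{eqn_DF}) the functional $L^{ij}(k_0)$ and its derivative in $k_0$ are
bounded by $C|v|_4$.

We multiply by $\zeta_R\phi\sqrt{\det h}$ and integrate by parts in $x^i$. When
the derivative falls on $\phi\sqrt{\det h}$ or on the argument $k(t,x)$ of
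$L^{ij}$, the integrand is $O(\ep^2)$ and its integral is $O(\|k\|_s^2)$. In the
remaining term we may replace $\phi\sqrt{\det h}\,L^{ij}(k(t,x))$ by
$L^{ij}(0)$, by the first limit in (\ref{eqn_boundary}). Another integration by
parts then yields
\[
\int\zeta_R\,\phi\,\cR_{00}\,\dvol_h=\int\partial_i\partial_j\zeta_R\;
L^{ij}(0)\left[k(t+\cdot\,,x+\cdot)\right]dx+O(\|k\|_s^2)+o(1),
\]
uniformly in $t$ as $R\to\infty$. The argument of $L^{ij}(0)$ differs from the
constant $k(0,x)$ by at most $C\ep(x)$ in the norm $|\cdot|_3$. By the second
limit in (\ref{eqn_boundary}) we may replace it by this constant. On constants,
rotation invariance forces
\[
L^{ij}(0)[k]=c_1k_{ij}+c_2\delta_{ij}k_{ll},
\]
so we are left with
$\int\zeta_R(c_1\partial_i\partial_jk_{ij}+c_2\Delta k_{ll})\,dx$ at $t=0$.

There the coordinates are harmonic, so
$\partial_jk_{ij}=\frac12\partial_ik_{ll}+O(|k|\ep)$. Together with
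(\ref{eqn_boundary}) and (\ref{eqn_ADM}) this gives
\[
\int\zeta_R\,\partial_i\partial_jk_{ij}\,dx\to-16\pi E,\qquad
\int\zeta_R\,\Delta k_{ll}\,dx\to-32\pi E .
\]
The proposition follows with $c_0:=-16\pi(c_1+2c_2)$.\hfill$\Box$

\end{document}
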